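\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\Hc}{\mathrm H_c}
\newcommand{\inv}{^{-1}}
\newcommand{\Cu}{C^*_u}
\newcommand{\Roe}{C^*_{\mathrm{Roe}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Coa}{Coa}
\DeclareMathOperator{\BijCoa}{BijCoa}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\title[Idele classes as outer automorphisms]{Idele classes as outer automorphisms of $ax+b$ algebras}
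\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cuntz-Li algebra of the integers of a number field $K$ is a corner in the crossed product of a subalgebra of $\ell^\infty(K)$ by the $ax+b$ group $G$, and it is known not to depend on $K$. We show that the construction becomes rigid when all bounded functions are allowed as coefficients. For arbitrarily large finite sets $S$ of primes, we compute the outer automorphism group of the $C^*$-algebra generated by the bounded functions and the affine bijections of the $S$-integers: it is the group of $S$-idele classes of norm one, extended by the ring automorphisms. Thus the Galois groups of class field theory can be read off from these algebras. We also prove that $\ell^\infty(K)\rtimes G$ is a complete invariant of $K$, and that $\ell^\infty(G)\rtimes G$ is a complete invariant of its zeta function.
\end{abstract}
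\maketitle

\section{Introduction}

In \cite{CL} Cuntz and Li build a $C^*$-algebra out of the addition and multiplication of an integral domain. Kaliszewski, Landstad, and Quigg \cite{KLQ} obtain it as a corner of a simple crossed product $D\rtimes G$, where $G=N\rtimes H$ acts on $N$ by $ax+b$ transformations and $D\subseteq\ell^\infty(N)$ is generated by characteristic functions of cosets. One attraction of this crossed product is that it contains algebras of Bost-Connes type, whose symmetries come from class field theory \cite{BC}. However, the algebra itself retains no arithmetic: Li and L\"uck \cite{LL} show that the Cuntz-Li algebras of all rings of integers of number fields are isomorphic.

Here we keep the action of \cite{KLQ} and replace $D$ by \emph{all} of $\ell^\infty(N)$. Let $R$ be the ring of $S$-integers of a number field $K$, let $G=R\rtimes R^*$, and let $\Cu(R)$ be the $C^*$-algebra on $\ell^2(R)$ generated by $\ell^\infty(R)$ and $G$. It is nuclear and contains $D\rtimes G$. Our main result is that, for suitable finite $S$ (for instance all primes of norm below a large bound),
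\begin{equation}\label{main}
\Out\Cu(R)\cong C_R^1\rtimes\Aut R,
\end{equation}
where $C^1_R$ is the group of $S$-idele classes of norm one. No completion of $K$ enters the definition of the algebra, and the automorphisms are not required to respect a time evolution or a subalgebra. The smallest case of \eqref{main} reads
\[
\Out\Cu\bigl(\Z[\tfrac16]\bigr)\cong\Z_2^*\times\Z_3^*\cong\Gal\bigl(\Q(\mu_{6^\infty})/\Q\bigr).
\]

Several earlier results recover a number field from operator algebras. Kubota and Takeishi \cite{KT} do so from the Bost-Connes algebra, and Bruce and Li \cite{BL} from the Cuntz-Li algebra together with its Cartan subalgebra. The closest to ours is due to Bruce and Takeishi \cite{BT}, who construct field isomorphisms from isomorphisms of adelic crossed products, and obtain $\Aut K$ as a quotient of the automorphism group. Idele classes are known to act on algebras of this kind \cite{BC,Con}, but we know of no earlier algebra whose outer automorphisms they exhaust, up to field automorphisms. Note that \eqref{main} includes the connected component, which Galois theory does not see. The wish to interpret this component as a group of symmetries goes back to Weil \cite{Weil}; see \cite{GV} for a different approach. Our algebras, unlike those of \cite{BL,BT,KT}, are nonseparable, and we compute $\Out$ only for finite $S$.

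Section~\ref{prelim} fixes notation and quotes the rigidity theorems for Roe algebras from \cite{BBFKVW,BV}. These reduce our problem to the large-scale geometry of $R$, which occupies most of the paper.

In Section~\ref{geometry} we show that every coarse equivalence between two $ax+b$ groups splits into bilipschitz maps of the local fields. The set $S$ may be infinite, in which case $G$ is not finitely generated and has infinite dimension. For $K=\Q$ and finite $S$ this is due to Farb and Mosher \cite{FM} and Taback and Whyte \cite{TW}; the polycyclic analogue is due to Peng \cite{Peng}.

In Section~\ref{lifting} we lift coarse equivalences of $R$ to equivariant coarse equivalences of $G$. A lifting step of this type underlies the rigidity of box spaces and warped cones \cite{DK,FNL}.

In Section~\ref{ring} we combine the two results to recover $R$ from its $C^*$-algebra. In particular, $\ell^\infty(K)\rtimes(K\rtimes K^*)$ determines $K$, even up to Morita equivalence.

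In Section~\ref{outer} we prove \eqref{main}, together with a version for the Roe algebra in which the idele classes of every norm appear, and we draw the consequences for class field theory.

In Section~\ref{zeta} we let $G=K\rtimes K^*$ act on itself. The crossed products $\ell^\infty(G)\rtimes G$ of two number fields turn out to be isomorphic exactly when the fields have the same Dedekind zeta function.

\section{Preliminaries}\label{prelim}

Throughout, $K$ is a number field with ring of integers $\OO$, and $S$ is a nonempty set of nonzero primes of $\OO$. We write $\Sigma$ for the union of $S$ with the archimedean places, and $|\cdot|_v$ for the normalized absolute value (the Haar modulus) of $K_v$. Put
\[
R=\{x\in K:|x|_\p\le1\text{ for all primes }\p\notin S\},\qquad H=R^*,\qquad G=R\rtimes H .
\]
Thus $R=K$ when $S$ consists of all primes. We regard $G$ as the group generated by the maps $u_b(x)=x+b$ and $s_a(x)=ax$ for $b\in R$ and $a\in H$, and we put $\lin(u_bs_a)=a$. Primed letters refer to a second ring $R'$ of the same kind.

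The ring $R$ is discrete and cocompact in the restricted product $K_\Sigma$ of the fields $K_v$, $v\in\Sigma$. For $c\in K_\Sigma^*$ put $|c|=\prod_v|c_v|_v$. The \emph{$S$-idele class group} is $C_R=K_\Sigma^*/H$, and $C_R^1$ is the subgroup on which $|c|=1$.

A map $f$ of metric spaces is \emph{controlled} if $d(f(x),f(y))$ is bounded whenever $d(x,y)$ is. Two maps are \emph{close} if they are at bounded distance. A \emph{coarse equivalence} is a controlled map having a controlled inverse up to closeness. The closeness classes of coarse self-equivalences of $Y$ form a group $\Coa(Y)$, and those containing a bijection form a subgroup $\BijCoa(Y)$.

Give $G$ any proper left-invariant metric, and give $R$ the metric $d(x,y)=\min\{d(1,g):gx=y\}$. Both spaces are uniformly locally finite. A map $f:R\to R'$ is controlled if and only if for each $g\in G$ there is a finite set $\FF\subseteq G'$ with $f(gx)\in\FF f(x)$ for all $x$. For finite $S$, the group $\Coa(R)$ is the quasi-isometry group of a Schreier graph of the action of $G$ on $R$.

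The algebra $\Cu(R)$ of the introduction is the uniform Roe algebra of this metric space, and is a quotient of $\ell^\infty(R)\rtimes G$. The crossed product $D\rtimes G$ attached in \cite{KLQ} to $N=R$ and $M=\OO$ is simple by \cite[Theorem~3.1]{KLQ}, so it embeds in $\Cu(R)$. The Roe algebra $\Roe(R)$ is the closed span of $\ell^\infty(R,\KK)\,G$ on $\ell^2(R)\otimes\ell^2$, where $\KK$ denotes the compact operators. Its inner automorphisms are those implemented by unitary multipliers.

\begin{thm}[{\cite[Theorem~1.4]{BBFKVW}, \cite[Theorems A and B]{BV}}]\label{roe}
Let $Y$ and $Y'$ be uniformly locally finite metric spaces.
\begin{enumerate}
\item $\Cu(Y)$ and $\Cu(Y')$ are Morita equivalent if and only if $Y$ and $Y'$ are coarsely equivalent.
\item If $Y$ has property A, the canonical homomorphisms $\BijCoa(Y)\to\Out\Cu(Y)$ and $\Coa(Y)\to\Out\Roe(Y)$ are isomorphisms.
\end{enumerate}
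\end{thm}

Since $G$ is amenable, $\Cu(R)$ is nuclear, so $R$ has property A by \cite[Theorem~5.3]{STY}. We also need the following theorem of Kapovich, Kleiner, and Leeb.

\begin{thm}[\cite{KKL,KL}]\label{split}
Let $Y=\prod_iY_i$ and $Y'=\prod_jY'_j$ be finite products whose factors are real hyperbolic spaces of dimension at least $2$ or regular trees of finite valence at least $3$. Every quasi-isometry $Y\to Y'$ is close to a product of quasi-isometries $Y_i\to Y'_{\sigma(i)}$, for a bijection $\sigma$. The distance and the constants of the factors depend only on $Y$, $Y'$, and the constants of the given map.
\end{thm}

In Sections~\ref{ring} and~\ref{outer} we will need $R$ to have enough units:

\begin{hyp}\label{large}
The group $H$ contains $2$ and $3$, generates the field $K$, and is dense in $K_v^*$ for each $v\in\Sigma$.
\end{hyp}

This holds for $R=K$ and for $R=\Z[\frac16]$. It also holds for arbitrarily large finite $S$:

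\begin{lem}\label{exist}
Let $S=\{\p:\Nm\p\le t\}$. If $t$ is large enough, then $R$ is principal and satisfies Hypothesis~\ref{large}.
\end{lem}

\begin{proof}
Only density needs proof. Each $K_v^*$ is topologically generated by finitely many elements of $K^*$, so any fixed finite set of places is dealt with by taking $t$ large. It therefore suffices to treat primes $\p$ with $q=\Nm\p$ sufficiently large, for all $t\ge q$. Implied constants below depend only on $K$.

Let $n=[K:\Q]$, and let $\|x\|$ be the largest modulus of a conjugate of $x$. Call a nonzero $x\in\OO$ \emph{smooth} if it has no prime factor of norm greater than $q$. Smooth elements lie in $H$. By Minkowski's theorem there is a nonzero $\pi\in\p$ with $\|\pi\|=O(q^{1/n})$. Its norm is $O(q)$, so $\pi$ is a smooth uniformizer at $\p$. Reducing modulo $\pi\OO$, we can represent the classes of $(\OO/\p)^*$ by elements $x$ with $\|x\|=O(q^{1/n})$.

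Only $o(q)$ elements of this size fail to be smooth. Indeed, such an element generates an ideal $\q\mathfrak b$ with $\q$ prime, $q<\Nm\q=O(q)$, and $\Nm\mathfrak b=O(1)$, and there are $o(q)$ such ideals. Each has $O(1)$ generators of the given size: all conjugates of such a generator have modulus comparable to $q^{1/n}$, so the ratio of two of them is a unit with bounded conjugates.

Hence $x$ and $x+\pi$ lie in $H$ for all but $o(q)$ representatives $x$. The elements $x$ then cover more than half of $(\OO/\p)^*$, and the elements $1+\pi/x$ cover more than half of $(1+\p)/(1+\p^2)$. So $H\cap\OO_\p^*$ maps onto $(\OO/\p^2)^*$. Since $\p$ is odd and unramified, $H\cap\OO_\p^*$ is dense in $\OO_\p^*$, and $\pi\in H$ finishes the proof.
\end{proof}

We will produce bijections by the following standard use of the marriage theorem.

\begin{lem}\label{hall}
Suppose that a measure space is partitioned, up to null sets, in two ways into countably many sets, all of the same finite positive measure. If each member of either partition meets only finitely many members of the other, then there is a bijection between the partitions under which corresponding members meet.
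\end{lem}

\begin{proof}
By comparing measures, any $k$ members of either partition meet at least $k$ members of the other. Apply Hall's theorem for locally finite bipartite graphs.
\end{proof}

\section{The geometry of the $ax+b$ group}\label{geometry}

We attach to each $v\in\Sigma$ a hyperbolic space $X_v$ with a height function $h$. Its points are written $[z,h]$, with $z\in K_v$ and $h\in\RR$.

If $v$ is archimedean, $X_v$ is $K_v\times\RR$ with the Riemannian metric $dh^2+e^{-2h/[K_v:\RR]}\|dz\|^2$, where $\|\cdot\|$ is the Euclidean norm. This is a rescaled hyperbolic plane or $3$-space. If $v=\p$ is a prime, $X_\p$ is the tree whose vertices are the balls of $K_\p$, each joined to its maximal proper subballs by edges of length $\log\Nm\p$. The height of a ball is the logarithm of its diameter, and $h$ is affine on edges. Here $[z,h]$ is the point of height $h$ on the line of balls containing $z$.

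In both cases $G$ acts isometrically by
\[
g[z,h]=[gz,\,h+\log|\lin g|_v].
\]
The \emph{vertical lines} $h\mapsto[z,h]$ are the only geodesic lines on which the height is unbounded above. Moreover,
\begin{equation}\label{horizontal}
d([z,h],[z_1,h])\text{ is a nondecreasing unbounded function of }e^{-h}|z-z_1|_v.
\end{equation}

\begin{thm}\label{product}
Let $\Phi:G\to G'$ be a coarse equivalence. There are a bijection $v\mapsto v'$ of $\Sigma$ onto $\Sigma'$ and bilipschitz bijections $\phi_v:K_v\to K'_{v'}$ such that, for each $v$,
\begin{equation}\label{formula}
\sup_{g\in G}\;d_{X'_{v'}}\Bigl(\Phi(g)[0,0],\ \bigl[\phi_v(g0),\,\log|\lin g|_v\bigr]\Bigr)<\infty .
\end{equation}
The bijection preserves real places, complex places, and the residue characteristics of primes.
\end{thm}

We begin the proof by replacing $G$ with a geometric model. Let $V_\p$ be the vertex set of $X_\p$, and let $V$ consist of those $y\in\prod_{\p\in S}V_\p$ with $y_\p=[0,0]$ for all but finitely many $\p$. Put $X_\infty=\prod_{v\mid\infty}X_v$ and $K_\infty=\prod_{v\mid\infty}K_v$. On products we add both distances and heights. Define
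\[
X=\{(x,y)\in X_\infty\times V:h(x)+h(y)=0\}.
\]
This is a proper metric space, since only finitely many primes have norm below a given bound.

Let $E$ be the Euclidean space obtained from $X_\infty$ by identifying points that differ by a common shift of all their heights. Then $X$ is identified with $E\times V$, and
\begin{equation}\label{parallel}
d(y,y_1)\le d\bigl((w,y),(w,y_1)\bigr)\le2d(y,y_1)\qquad\text{for }w\in E,\ y,y_1\in V.
\end{equation}
We call the sets $E_y=E\times\{y\}$ \emph{fibres}.

By strong approximation and finiteness of the class number, $G$ has finitely many orbits on $V$. Each orbit contains a point whose stabilizer is $\mathfrak a\rtimes\OO^*$ for a fractional ideal $\mathfrak a$, and this group acts properly and cocompactly on the fibre by Dirichlet's unit theorem. So $G$ acts properly and cocompactly on $X$, and $g\mapsto(g[0,0])_{v\in\Sigma}$ is a coarse equivalence $G\to X$.

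We may thus regard $\Phi$ as a coarse equivalence $X\to X'$, with coarse inverse $\Psi$. In this section a bound is called \emph{uniform} if it depends only on $\Phi$, $\Psi$, and any places that have been fixed.

The first lemma rests on moving a cohomology class along a fibre. This idea is borrowed from Margolis \cite{Mar1,Mar2}, who extends the coarse topology of \cite{FM}.

\begin{lem}\label{fibre}
There is a coarse equivalence $F:V\to V'$ such that $\Phi(E_y)$ is within uniform Hausdorff distance of $E'_{F(y)}$ for all $y\in V$.
\end{lem}

\begin{proof}
By \eqref{parallel} and symmetry, it suffices to show that the projection of $\Phi(E_y)$ to $V'$ has uniformly bounded diameter.

For finite $T\subseteq S$, a \emph{$T$-sheet} is the space defined like $X$, except that the coordinates in $S\setminus T$ are fixed and those in $T$ range over the whole trees. It is homeomorphic to $E\times\prod_{\p\in T}X_\p$, and \eqref{parallel} holds in it. Two points of $X$ lie in the same $T$-sheet if their distance is less than $\log\Nm\p$ for all $\p\in S\setminus T$.

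A sheet is a retract of $X_\infty\times\prod_{\p\in T}X_\p$, by shifting the archimedean heights, and this product is CAT(0) in its $\ell^2$-metric. Using partitions of unity, barycentres, and the retraction, any controlled map from a proper metric space to a sheet can be made continuous by a bounded perturbation. The bound depends only on the control and on $T$. Using geodesics, close continuous maps to a sheet are joined by a homotopy that moves points a bounded distance.

Fibres are path connected, so we can choose a finite $T'\subseteq S'$ such that $\Phi$ maps each fibre into a single $T'$-sheet and $\Phi\Psi$ keeps each point in its $T'$-sheet. Similarly, choose a finite $T\subseteq S$ such that, for each $T'$-sheet $P'$, the set $\Psi(P'\cap X')$ lies in a single $T$-sheet.

Fix $P'$, and let $\bar\Psi$ be a continuous map of $P'$ into this $T$-sheet that is uniformly close to $\Psi$. Let $Z_0$ be the projection of $\Psi(P'\cap X')$ to $\prod_{\p\in T}X_\p$. Let $Z$ be a closed neighbourhood of $Z_0$, of uniform radius, with $\bar\Psi(P')\subseteq E\times Z$. Our choice of $T'$ gives $\Phi(E\times Z_0)\subseteq P'$. Hence there is a continuous controlled map $\bar\Phi:E\times Z\to P'$ that is uniformly close to $\Phi$ on $E\times Z_0$. Both $\bar\Phi$ and $\bar\Psi$ are coarse embeddings with uniform control, so they are proper, and $\bar\Phi\bar\Psi$ is properly homotopic to the identity.

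Let $x'\in P'\cap X'$, and write $\Psi(x')=(w_0,y)$. Choose a product of edges $Q\subseteq\prod_{\q\in T'}X'_\q$ containing the projection of $x'$. Choose a small open Euclidean ball $U$ in $E'\times\operatorname{int}Q$ within distance $1$ of $x'$. We use compactly supported \v Cech cohomology with coefficients in $\Z/2$, and we say that an open set \emph{carries} the classes that come from it by extension by zero. Let $\omega\in\Hc^*(P')$ be the image of the generator of $\Hc^*(U)$.

The class $\bar\Phi^*\omega$ is carried by $E\times W$, where $W\subseteq Z$ is an open ball about $y$ of uniform radius. Now let $w\in E$ be \emph{arbitrary}, and let $B$ be a small open Euclidean ball about $w$. By the K\"unneth formula, $\Hc^*(B\times W)\to\Hc^*(E\times W)$ is an isomorphism, so $\bar\Phi^*\omega$ is carried by $B\times W$. By \eqref{parallel}, this set lies within uniform distance of $(w,y)$. Therefore $\omega=\bar\Psi^*\bar\Phi^*\omega$ is carried by a ball of uniform radius $r$ about $\Phi(w,y)$.

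If $L$ is a product of geodesic lines containing $Q$, then $\omega$ has nonzero restriction to the closed Euclidean subspace $E'\times L$. So our ball meets every such subspace. The trees have valence at least $3$, so each line can be chosen to come no nearer to the corresponding coordinate of $\Phi(w,y)$ than the edge of $Q$ does. Hence that coordinate is within $r$ of the edge.

Thus $\Phi(E_y)$ projects into a uniformly bounded neighbourhood of the projection of $x'$. Every fibre is within uniform Hausdorff distance of one that meets $\Psi(X')$, and the lemma follows.
\end{proof}

\begin{lem}\label{height}
The function $h\circ F-h$ is bounded on $V$.
\end{lem}

\begin{proof}
Let $m$ be Lebesgue measure on $E$, and give $E_y$ the measure $m_y=e^{h(y)}m$. The affine groups of the archimedean completions act isometrically on $X_\infty$, permuting the level sets of $h$ transitively and respecting these measures. So the metric measure spaces $(E_y,m_y)$ are all isomorphic. They are copies of the unimodular solvable Lie group $K_\infty\rtimes\{(t_v):\sum t_v=0\}$, with a proper left-invariant metric and Haar measure. In particular they have F\o lner sets.

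Write $A^{+r}$ for the $r$-neighbourhood of $A$ in a fibre. The maps $\Phi_y:E_y\to E'_{F(y)}$ given by the $E'$-coordinate of $\Phi$ are coarse equivalences with uniform control. Choose $s>0$ such that they all have $s$-dense image. The measure of $A^{+s}$ is comparable to the number of unit balls needed to cover $A$. Hence there is a uniform $C$ such that
\[
C\inv m_y(A^{+s})\le m'_{F(y)}\bigl((\Phi_yA)^{+s}\bigr)\le C\,m_y(A^{+s})
\]
for all $y$ and all bounded $A\subseteq E_y$.

Fix $y_1,y_2\in V$. By \eqref{parallel}, the two resulting metrics on $E$ differ by a bounded amount, the same is true on $E'$, and $\Phi_{y_1}$ and $\Phi_{y_2}$ are close as maps $E\to E'$. So there is an $r$, depending on $y_1$ and $y_2$, with $(\Phi_{y_1}A)^{+s}\subseteq(\Phi_{y_2}(A^{+r}))^{+s}$ for all $A$. Consequently
\[
e^{h(y_1)-h(F(y_1))}\,m(A)\le C^2\,e^{h(y_2)-h(F(y_2))}\,m\bigl(A^{+(r+s)}\bigr).
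\]
Letting $A$ run through a F\o lner sequence, we see that $h\circ F-h$ has oscillation at most $2\log C$.
\end{proof}

We will use the following consequences of the Morse lemma. A quasi-isometry between the spaces $X_v$ extends to a homeomorphism of their boundaries and takes geodesics near geodesics. Two quasi-isometries with the same boundary map are close. All bounds depend only on the spaces and the quasi-isometry constants.

A \emph{$\p$-line} in $V$ is a copy of $V_\p$ obtained by fixing all other coordinates.

\begin{lem}\label{trees}
There are a bijection $\p\mapsto\p'$ of $S$ onto $S'$ and quasi-isometries $\Phi_\p:X_\p\to X'_{\p'}$ such that, for each $\p$:
\begin{enumerate}
\item $F$ maps every $\p$-line to within uniform Hausdorff distance of a $\p'$-line;
\item $d\bigl(F(y)_{\p'},\Phi_\p(y_\p)\bigr)$ is bounded on $V$;
\item $h\circ\Phi_\p-h$ is bounded.
\end{enumerate}
\end{lem}

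\begin{proof}
Fix $\p$. For a finite $T'\subseteq S'$, partition $V'$ into the copies $W$ of $\prod_{\q\in T'}V'_\q$ obtained by fixing the coordinates outside $T'$. If $T'$ is large enough, then $F$ maps each $\p$-line into a single $W$, and $F(V)\cap W$ is uniformly dense in each $W$. Thus $F\inv(W)=V_\p\times Z$ for some set $Z$, and $F:V_\p\times Z\to W$ is a coarse equivalence with uniform control.

We know nothing about the geometry of $Z$, so we use the isometry $(s,z,t)\mapsto(t,z,s)$ of $V_\p\times Z\times V_\p$. Conjugating it by $F\times\mathrm{id}$ gives a coarse self-equivalence $\sigma$ of $W\times V_\p$, with $\sigma(F(s,z),t)$ uniformly close to $(F(t,z),s)$. Now $W\times V_\p$ is the vertex set of a finite product of trees, so $\sigma$ is a quasi-isometry with uniform constants. By Theorem~\ref{split}, it takes $\{F(s,z)\}\times V_\p$ to within uniform Hausdorff distance of a coordinate line. Hence $F(V_\p\times\{z\})$ is within uniform Hausdorff distance of a $\q$-line for some $\q\in T'$.

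Two lines are at finite Hausdorff distance if and only if they belong to the same prime. So $\q=\p'$ depends only on $\p$. Applying the same argument to a coarse inverse of $F$ shows that $\p\mapsto\p'$ is bijective. This proves (1).

On each $\p$-line, the $\p'$-coordinate of $F$ is a quasi-isometry $V_\p\to V'_{\p'}$ with uniform constants. Any two of these maps are close, so they have the same boundary map, and so they are all uniformly close to a single $\Phi_\p$. This proves (2). Along a fixed $\p$-line the remaining coordinates of $F$ stay in a bounded set, so (3) follows from Lemma~\ref{height}.
\end{proof}

\begin{lem}\label{boundary}
Let $\Theta:X_v\to X'_{v'}$ be a quasi-isometry with $h\circ\Theta-h$ bounded. Then there is a bilipschitz bijection $\phi:K_v\to K'_{v'}$ such that $d(\Theta[z,h],[\phi(z),h])$ is bounded.
\end{lem}

\begin{proof}
The image of a vertical line lies near a geodesic on which the height is unbounded above, that is, near a vertical line. This gives the bijection $\phi$ and the bound. Taking $h=\log|z-z_1|_v$ in \eqref{horizontal} gives $|\phi(z)-\phi(z_1)|_{v'}\le C|z-z_1|_v$. The reverse inequality follows by symmetry.
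\end{proof}

\begin{lem}\label{arch}
There are a bijection $v\mapsto v'$ between the archimedean places of $K$ and $K'$ and quasi-isometries $\Phi_v:X_v\to X'_{v'}$ such that $d(\Phi(x)_{v'},\Phi_v(x_v))$ is bounded on $X$ and $h\circ\Phi_v-h$ is bounded.
\end{lem}

\begin{proof}
Fix $\p\in S$, and consider the subsets $\ell\subseteq V$ that consist of the vertices of a vertical line inside a $\p$-line. They cover $V$. The projection $E\times\ell\to X_\infty$ is a quasi-isometry with uniform constants: its image is a union of equally spaced level sets of $h$, and it distorts distances by a factor of at most $2$.

By Lemmas~\ref{fibre}, \ref{trees}, and~\ref{boundary}, $\Phi(E\times\ell)$ is within uniform Hausdorff distance of $E'\times\ell'$, for a set $\ell'$ of the same kind in a $\p'$-line. So $\Phi$ induces quasi-isometries $\Phi_\ell:X_\infty\to X'_\infty$ with uniform constants. By Theorem~\ref{split}, each is uniformly close to a product map.

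Any two vertical lines in $X_\p$ share an upward ray. Hence any two maps $\Phi_{\ell_1}$ and $\Phi_{\ell_2}$ are close on some region $\{x\in X_\infty:h(x)\le c\}$. When all coordinates but the $v$th are fixed, this region becomes the complement of a horoball in $X_v$, which accumulates at every boundary point. So the two product maps match the factors in the same way, and their factors have the same boundary maps. It follows that all $\Phi_\ell$ are uniformly close to a single product $\prod_v\Phi_v$. This gives the first bound.

By Lemma~\ref{height} and the definition of $X$, the sum $\sum_{v\mid\infty}\bigl(h(\Phi_v(x_v))-h(x_v)\bigr)$ is bounded on $X_\infty$. Varying one coordinate at a time shows that each term is bounded.
\end{proof}

The last ingredient is due to Cooper \cite[Appendix]{FM}. We include the short argument for the case we need.

\begin{lem}\label{cooper}
If there is a bilipschitz bijection $\phi:K_\p\to K'_\q$, then $\p$ and $\q$ have the same residue characteristic.
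\end{lem}

\begin{proof}
Normalize the Haar measures so that the measure $|B|$ of a ball is its diameter. The function $\tau(B)=|\phi(B)|/|B|$ is bounded. If $B_1$ is a maximal proper subball of $B$, then $\phi(B)$ and $\phi(B_1)$ are unions of boundedly many balls of a common diameter. So the ratios $\tau(B_1)/\tau(B)$ take only finitely many values.

Choose $B$ with $\tau(B)$ so near $\sup\tau$ that no ratio greater than $1$ can occur for $B$. Since $\tau(B)$ is the average of the numbers $\tau(B_1)$, they all equal $\tau(B)$. By induction, $\tau$ is constant on the subballs of $B$. Thus $|\phi(B)|(\Nm\p)^{-k}\in\Z[1/\Nm\q]$ for all $k\ge0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Apply Lemma~\ref{boundary} to the maps $\Phi_v$ of Lemmas~\ref{trees} and~\ref{arch}. Since $g[0,0]=[g0,\log|\lin g|_v]$, we get \eqref{formula}. The last assertion follows from Lemma~\ref{cooper} and the fact that $\RR$ and $\mathbb C$ are not homeomorphic.
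\end{proof}

\section{Lifting from the ring to the group}\label{lifting}

In this section we assume only that $2$ and $3$ are units of $R$ and of $R'$. The map $g\mapsto g\inv0$ identifies $R$ with $H\backslash G$, and we show that coarse equivalences lift through it.

\begin{thm}\label{lift}
For every coarse equivalence $f:R\to R'$ there are a group isomorphism $\theta:H\to H'$ and a coarse equivalence $\Phi:G\to G'$ such that
\begin{equation}\label{equivariant}
\Phi(s_ag)=s_{\theta(a)}\Phi(g)\quad\text{and}\quad\Phi(g)\inv0=f(g\inv0)\qquad\text{for }a\in H,\ g\in G.
\end{equation}
\end{thm}

We write $\doteq$ for equality at all but finitely many values of the variable $x$. A function $\xi$ on an abelian group is \emph{almost invariant} if $\xi(x+b)\doteq\xi(x)$ for each $b$, and \emph{almost constant} if it is constant off a finite set.

\begin{lem}\label{end}
If an abelian group has an infinite cyclic subgroup of infinite index, then every almost invariant function on it is almost constant. In particular, this holds for $R$.
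\end{lem}

\begin{proof}
Let $t$ generate the subgroup. The sequence $\xi(x+kt)$ is eventually constant as $k\to\pm\infty$, and by almost invariance neither limit depends on $x$. Since $\xi$ is constant on all but finitely many cosets of $\Z t$, the two limits agree. So $\xi$ takes this value off a finite set.
\end{proof}

\begin{lem}\label{torsion}
Let $\xi$ be an almost invariant function from $B=R/\Z$ to an abelian group. If $\xi(2x)-\xi(x)$ and $\xi(3x)-\xi(x)$ are almost constant, then so is $\xi$.
\end{lem}

\begin{proof}
If $K\ne\Q$, then $B$ has an element of infinite order and an infinite torsion subgroup, so Lemma~\ref{end} applies.

Let $K=\Q$. Then $B$ is a torsion group whose $2$-primary and $3$-primary parts $B_2$ and $B_3$ are infinite. Choose a finite subgroup $B_0$ off which both given differences are constant. Suppose that the prime-to-$2$ component of $x$ is not in $B_0$. Then $2^k(x+t)\notin B_0$ for all $k\ge0$ and $t\in B_2$. Taking $k$ with $2^kt=0$, we find $\xi(x+t)=\xi(x)$. The same statement holds with $3$ in place of $2$.

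Fix $t_2\in B_2\setminus B_0$ and $t_3\in B_3\setminus B_0$. If $x\notin B_0$, we can use these two statements, in a suitable order, to replace the $2$- and $3$-components of $x$ by $t_2$ and $t_3$ without changing $\xi(x)$. So off $B_0$ the value $\xi(x)$ depends only on $x+B_2+B_3$. These cosets are infinite, so almost invariance forces the same value on all of them.
\end{proof}

\begin{prop}\label{cocycle}
Let $A$ be an abelian group, and let $\alpha:G\times R\to A$ satisfy
\begin{equation}\label{almost}
\alpha(gk,x)\doteq\alpha(g,kx)+\alpha(k,x)\qquad\text{for each }g,k\in G.
\end{equation}
Then there are a homomorphism $\theta:H\to A$ and a function $\eta:R\to A$ such that
\[
\alpha(g,x)\doteq\theta(\lin g)+\eta(gx)-\eta(x)\qquad\text{for each }g\in G.
\]
\end{prop}

\begin{proof}
We may subtract coboundaries $\eta(gx)-\eta(x)$ from $\alpha$. Since $\Z$ acts freely on $R$, we can thereby arrange that $\alpha(u_1,x)=0$ for all $x$.

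Let $g$ be $u_b$ with $b\in R$, or $s_m$ with $m\in\{2,3\}$. The relations $u_bu_1=u_1u_b$ and $s_mu_1=u_1^ms_m$ give $\alpha(g,x+1)\doteq\alpha(g,x)$. So the eventual values
\[
\alpha^\pm(g,x)=\lim_{j\to\pm\infty}\alpha(g,x+j)
\]
exist and are functions of $x\in R/\Z$. Moreover $\alpha(g,\cdot)$ is constant on all but finitely many cosets of $\Z$, so $\alpha^+(g,\cdot)-\alpha^-(g,\cdot)$ has finite support in $R/\Z$.

Put $\eta^\pm(x)=\alpha^\pm(u_x,0)$. Apply \eqref{almost} to $u_bu_x=u_{b+x}$ and to $s_mu_x=u_{mx}s_m$, at integer points tending to $\pm\infty$. We get, for all $b,x\in R$,
\begin{align*}
\eta^\pm(x+b)-\eta^\pm(x)&=\alpha^\pm(u_b,x),\\
\eta^\pm(mx)-\eta^\pm(x)&=\alpha^\pm(s_m,x)-\alpha^\pm(s_m,0).
\end{align*}
The case $b=1$ shows that $\eta^\pm$ are functions on $R/\Z$. The two identities then show that $\eta^+-\eta^-$ satisfies the hypotheses of Lemma~\ref{torsion}. So it equals a constant $\kappa$ on all but finitely many cosets.

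Choose a representative $x_0$ of each coset of $\Z$, and define
\[
\eta(x_0+j)=\begin{cases}\eta^+(x_0)&\text{if }j\ge0,\\ \eta^-(x_0)+\kappa&\text{if }j<0.\end{cases}
\]
For fixed $b$, the equality $\alpha(u_b,x)=\eta(x+b)-\eta(x)$ holds throughout all but finitely many cosets, and near both ends of the remaining ones. Subtracting this coboundary, we may assume that $\alpha(u_b,x)\doteq0$ for each $b$.

Now $s_au_b=u_{ab}s_a$ shows that $\alpha(s_a,\cdot)$ is almost invariant for each $a\in H$. By Lemma~\ref{end} it has an almost constant value $\theta(a)$. Finally, \eqref{almost} shows that $\theta$ is a homomorphism and that $\alpha(g,x)\doteq\theta(\lin g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Since $f$ is controlled, we can write $f(gx)=c(g,x)f(x)$, where $c(g,\cdot):R\to G'$ has finite range for each $g$. For fixed $g$ and $k$, the element $c(gk,x)\inv c(g,kx)c(k,x)$ ranges over a finite set and fixes $f(x)$. A nontrivial affine map has at most one fixed point, and $f$ is finite-to-one. So this element is trivial for all but finitely many $x$.

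Apply Proposition~\ref{cocycle} to $\lin c(g,x)$, with $A=H'$ written multiplicatively, to get $\theta:H\to H'$ and $\eta:R\to H'$. Put $\lambda(x)=u_{f(x)}s_{\eta(x)}\in G'$. Then
\[
c(g,x)\doteq\lambda(gx)\,s_{\theta(\lin g)}\,\lambda(x)\inv,
\]
because both sides take $f(x)$ to $f(gx)$, and their linear parts agree off a finite set. In particular the right side has finite range for each $g$. Define
\[
\Phi(g)=s_{\theta(\lin g)}\,\lambda(g\inv0)\inv .
\]
Then \eqref{equivariant} holds. Also $\Phi$ is controlled, since with $x=(gk)\inv0$ we have
\[
\Phi(g)\inv\Phi(gk)=\lambda(kx)\,s_{\theta(\lin k)}\,\lambda(x)\inv .
\]

Construct $\theta'$ and $\Phi'$ in the same way from a coarse inverse $f'$ of $f$. Write $f'f(x)=t(x)x$, where $t:R\to G$ has finite range. By \eqref{equivariant} there is a function $\varepsilon:G\to H$ with
\[
\Phi'\Phi(g)\,t(g\inv0)=s_{\varepsilon(g)}g\quad\text{and}\quad\varepsilon(s_ag)=\theta'\theta(a)\,a\inv\varepsilon(g).
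\]
The map $g\mapsto s_{\varepsilon(g)}g$ is close to $\Phi'\Phi$, hence controlled. So for fixed $k$ the element $g\inv s_{\varepsilon(gk)/\varepsilon(g)}\,g$ ranges over a finite set. It fixes $g\inv0$, and therefore $\varepsilon(gk)=\varepsilon(g)$ unless $g\inv0$ lies in a finite set depending on $k$.

Taking $k$ to be a translation, we see that $x\mapsto\varepsilon(u_x)$ is almost invariant. So it has an almost constant value $\varepsilon_0$. Taking $k=s_a$ and using $u_xs_a=s_au_{x/a}$, we get $\theta'\theta(a)=a$. Hence the distance from $s_{\varepsilon(g)}g$ to $s_{\varepsilon_0}g$ depends only on $g\inv0$, and is zero for all but finitely many values of $g\inv0$.

Thus $\theta'\theta=\mathrm{id}$ and $\Phi'\Phi$ is close to a left translation. The same holds in the other order, so $\theta$ is an isomorphism and $\Phi$ is a coarse equivalence.
\end{proof}

\section{Recovering the ring}\label{ring}

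We now assume that $R$ and $R'$ satisfy Hypothesis~\ref{large}. This includes the case $R=K$, $R'=K'$ of two arbitrary number fields.

\begin{thm}\label{rigid}
The following are equivalent:
\begin{enumerate}
\item $R$ and $R'$ are isomorphic rings;
\item $\ell^\infty(R)\rtimes G$ and $\ell^\infty(R')\rtimes G'$ are Morita equivalent;
\item $\Cu(R)$ and $\Cu(R')$ are Morita equivalent;
\item $R$ and $R'$ are coarsely equivalent.
\end{enumerate}
\end{thm}

The main point is that equivariance forces the maps of Theorem~\ref{product} to be linear.

\begin{prop}\label{linear}
Let $\theta$ and $\Phi$ be as in Theorem~\ref{lift}, and let $v\mapsto v'$ and $\phi_v$ be given by Theorem~\ref{product}. Then $\theta$ extends to a ring isomorphism $\rho:R\to R'$. For each $v\in\Sigma$ we have $v'=\rho(v)$, and there is a nonzero $c_{v'}\in K'_{v'}$ with
\[
\phi_v(z)=c_{v'}\,\rho(z)\qquad\text{for }z\in K_v,
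\]
where $\rho$ is extended by continuity.
\end{prop}

\begin{proof}
Fix $a\in H$ and $b\in R$. Compare \eqref{formula} at $g$ and at $s_ag$, where $g0=b$ and $|\lin g|_v\to0$. By \eqref{equivariant} and \eqref{horizontal} we get $\phi_v(ab)=\theta(a)\phi_v(b)$. Hence $\phi_v(0)=0$ and $c_{v'}:=\phi_v(1)\neq0$, and $\theta_v:=c_{v'}\inv\phi_v$ is a bilipschitz extension of $\theta$.

Since $H$ is dense in $K_v^*$, the map $\theta_v$ is an isomorphism of topological groups $K_v^*\to K_{v'}^{\prime*}$. The homomorphism $z\mapsto|\theta_v(z)|_{v'}/|z|_v$ is bounded, so
\begin{equation}\label{isometry}
|\theta_v(z)|_{v'}=|z|_v .
\end{equation}

If $\p$ lies over the rational prime $p$, then $K_\p^*$ has an open subgroup isomorphic to $\Z_p^{[K_\p:\Q_p]}$. So $\p$ and $\p'$ have the same local degree. It follows that $|m|_v=|m|_{v'}$ for all $m\in\Q$ and $v\in\Sigma$. For $m=2,3$ the element $\theta(m)/m$ of $H'$ therefore has absolute value $1$ at every place of $K'$. By Kronecker's theorem it is a root of unity.

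Take $v$ archimedean. If $v$ is real, \eqref{isometry} forces $\theta_v$ to be the identity of $\RR^*$. If $v$ is complex, we can identify both completions with $\mathbb C$ so that $\theta_v$ is the identity on the unit circle. Then $\theta_v(t)=t^{1+i\tau}$ for $t>0$, with $\tau\in\RR$. Both $2^{i\tau}$ and $3^{i\tau}$ are roots of unity, so $\tau=0$.

In either case $\theta_v$ is an isomorphism of fields. It takes $H$ onto $H'$, so it restricts to an isomorphism $\rho:K\to K'$. We have $\rho(R)=R'$, because $S$ is the set of primes at which some element of $H$ has nonzero valuation.

Finally let $v\in\Sigma$ be arbitrary. By \eqref{isometry}, the absolute values at $v'$ and $\rho(v)$ agree on $H'$, so $v'=\rho(v)$ by the $S$-unit theorem. The continuous maps $\theta_v$ and $\rho$ agree on $H$, hence on $K_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Clearly (1) implies (2). Theorem~\ref{roe} shows that (3) implies (4), and Theorem~\ref{lift} and Proposition~\ref{linear} show that (4) implies (1).

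To pass from (2) to (3), we first show that
\[
J=c_0(R)\rtimes G\cong\KK\otimes C^*(H)
\]
is the largest separable ideal of $\ell^\infty(R)\rtimes G$. A permutation with finitely many fixed points fixes no nonprincipal ultrafilter, so $G$ acts freely on $\beta R\setminus R$. By \cite{AS}, every nonzero ideal of the quotient $C(\beta R\setminus R)\rtimes G$ contains a nonzero ideal of $C(\beta R\setminus R)$, and so is nonseparable. This proves the claim.

The irreducible representations that do not vanish on $J$ are the natural representation on $\ell^2(R)$ twisted by the characters $\chi\circ\lin$, $\chi\in\widehat H$. They all have image $\Cu(R)$. Morita equivalent unital $C^*$-algebras are stably isomorphic, so a Morita equivalence as in (2) matches $J$ with $J'$. Passing to corresponding primitive quotients gives (3).
\end{proof}

\section{Outer automorphisms and class field theory}\label{outer}

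Since $R$ is cocompact in $K_\Sigma$, multiplication by an idele can be rounded to a map of $R$. For $c\in K_\Sigma^*$, choose $f_c:R\to R$ such that
\[
\{f_c(x)-cx:x\in R\}\quad\text{is relatively compact in }K_\Sigma.
\]
Because $R$ is discrete, the difference of two such choices has finite range, so the choices are close.

\begin{thm}\label{out}
Let $S$ be finite, and assume Hypothesis~\ref{large}. Then $(c,\rho)\mapsto f_c\circ\rho$ induces group isomorphisms
\begin{align*}
C_R^1\rtimes\Aut R&\cong\BijCoa(R)\cong\Out\Cu(R),\\
C_R\rtimes\Aut R&\cong\Coa(R)\cong\Out\Roe(R).
\end{align*}
\end{thm}

The next two lemmas hold for every $S$.

\begin{lem}\label{inject}
The assignment $(c,\rho)\mapsto f_c\circ\rho$ defines an injective homomorphism $C_R\rtimes\Aut R\to\Coa(R)$.
\end{lem}

\begin{proof}
For $a\in H$ and $b\in R$, the function $f_c(ax+b)-af_c(x)$ takes values in a relatively compact subset of $R$, so it has finite range. Thus $f_c$ is controlled. In the same way $f_cf_{c_1}$ is close to $f_{cc_1}$, and $\rho f_c\rho\inv$ is close to $f_{\rho(c)}$. For $a\in H$ we may take $f_a=s_a$, which is close to the identity. So we have a homomorphism.

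Suppose that $f_c\circ\rho$ is close to the identity. For $a\in H$ define a continuous $\Q$-linear map of $K_\Sigma$ by $L_a(z)=c\rho(z)-az$. There are a finite set $\FF\subseteq H$ and a compact set $Y\subseteq K_\Sigma$ such that the sets $L_a\inv(Y)$, $a\in\FF$, cover $R$. After enlarging $Y$, they cover $K_\Sigma$.

If none of these $L_a$ is zero, choose $z$ outside their kernels, which are finitely many proper $\Q$-subspaces. For each $a\in\FF$ choose a place at which $L_a(z)\neq0$. If $t\in\Q$ is large at all of these places, then no $L_a(tz)=tL_a(z)$ lies in $Y$, a contradiction. Hence some $L_a$ is zero, which means that $c=a\in H$ and $\rho=\mathrm{id}$.
\end{proof}

\begin{lem}\label{bijective}
The map $f_c$ is close to a bijection if and only if $|c|=1$.
\end{lem}

\begin{proof}
Let $\Omega$ be a relatively compact Borel fundamental domain for $R$ in $K_\Sigma$. If $|c|=1$, apply Lemma~\ref{hall} to the partitions $\{c(x+\Omega)\}_{x\in R}$ and $\{y+\Omega\}_{y\in R}$. This gives a bijective choice of $f_c$.

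Conversely, let $f_c$ be close to a bijection $f$. There is a finite set $\FF\subseteq G$ such that $f(x)\in\FF y$ whenever $c(x+\Omega)$ meets $y+\Omega$. Let $A\subseteq R$ be finite. At least $\#A/|c|$ of the sets $c(x+\Omega)$ meet $A+\Omega$, so $\#A/|c|\le\#(\FF A)$. Since $G$ is amenable, its action on $R$ has F\o lner sets, and hence $|c|\ge1$. The same argument applies to $c\inv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{out}]
By Theorem~\ref{roe} and the two lemmas, it remains to show that every coarse equivalence $f:R\to R$ is close to some $f_c\circ\rho$. Lift $f$ to $\Phi$ by Theorem~\ref{lift}, and let $\rho$ and $c=(c_v)_{v\in\Sigma}$ be as in Proposition~\ref{linear}.

For $x\in R$ write $\Phi(u_{-x})=u_{b(x)}s_{a(x)}$. By \eqref{equivariant}, $f(x)=-b(x)/a(x)$. By \eqref{formula}, for each $v\in\Sigma$ the points
\[
\bigl[b(x),\log|a(x)|_v\bigr]\quad\text{and}\quad\bigl[-c_v\rho(x),0\bigr]
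\]
of $X_v$ stay a bounded distance apart. Since $\Sigma$ is finite, $a(x)$ takes only finitely many values. By \eqref{horizontal}, the element
\[
a(x)f(x)-c\rho(x)=-b(x)-c\rho(x)
\]
stays in a compact subset of $K_\Sigma$. Therefore $f$ is close to $f_c\circ\rho$.
\end{proof}

Let $K_S^{\mathrm{ab}}$ denote the maximal abelian extension of $K$ that is unramified at the primes outside $S$.

\begin{cor}\label{cft}
In the situation of Theorem~\ref{out}, suppose that $R$ is principal. Then $\Out\Cu(R)$ has a largest divisible subgroup, and the quotient by this subgroup is isomorphic to
\[
\Gal(K_S^{\mathrm{ab}}/K)\rtimes\Aut R .
\]
\end{cor}

\begin{proof}
Since $R$ is principal, $C_R$ is the quotient of the idele class group of $K$ by $\prod_{\p\notin S}\OO_\p^*$. By class field theory, the Artin map identifies the group of components of the compact group $C_R^1$ with $\Gal(K_S^{\mathrm{ab}}/K)$. The identity component of a compact abelian group is its largest divisible subgroup. Since $\Aut R$ is finite, every divisible subgroup of $C_R^1\rtimes\Aut R$ lies in $C_R^1$.
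\end{proof}

By Lemma~\ref{exist}, the corollary applies to an exhausting sequence of finite sets $S$. Every finite abelian extension of $K$ lies in one of the resulting fields $K_S^{\mathrm{ab}}$, and the idele class group of $K$ is the inverse limit of the groups $C_R$.

For $R=\Z[\frac16]$ we have $C_R^1\cong\Z_2^*\times\Z_3^*$, which is the example of the introduction. In geometric terms, the graph with vertex set $\Z[\frac16]$ in which $x$ is joined to $x+1$, $-x$, $2x$, and $3x$ has quasi-isometry group $\RR_{>0}\times\Z_2^*\times\Z_3^*$.

\begin{rem}
For $R=K$, Lemma~\ref{inject} and Theorem~\ref{roe} embed the whole idele class group in $\Out\Roe(K)$. We do not claim that Theorem~\ref{out} holds in this case. The bounds in \eqref{formula} depend on $v$, and we used the finiteness of $S$ to combine them.
\end{rem}

\section{The Dedekind zeta function}\label{zeta}

Finally let $S$ and $S'$ consist of all primes, so that $G=K\rtimes K^*$ and $G'=K'\rtimes K'^*$, and let these groups act on themselves by translation. The equivariance used in Section~\ref{ring} is no longer available, and what remains of the field is exactly its zeta function.

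\begin{thm}\label{zetathm}
For number fields $K$ and $K'$ the following are equivalent:
\begin{enumerate}
\item $\zeta_K=\zeta_{K'}$;
\item $\ell^\infty(G)\rtimes G\cong\ell^\infty(G')\rtimes G'$;
\item $\ell^\infty(G)\rtimes G$ and $\ell^\infty(G')\rtimes G'$ are Morita equivalent;
\item $G$ and $G'$ are coarsely equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Since $\ell^\infty(G)\rtimes G$ is the uniform Roe algebra of $G$, Theorem~\ref{roe} shows that (3) implies (4).

Assume (4). By Theorem~\ref{product}, every rational prime has the same number of prime divisors in $K$ as in $K'$. By the theorem of Stuart and Perlis \cite{SP}, this condition is equivalent to (1).

Assume (1). Then $K$ and $K'$ have the same numbers of real and complex places, and there is a norm-preserving bijection between their primes \cite{Per}. The space $X$ of Section~\ref{geometry} depends only on these data, so we may identify $X$ with $X'$. Both $G$ and $G'$ now act properly, cocompactly, and isometrically on $X$. They preserve the measure $\mu=\sum_{y\in V}m_y$ from the proof of Lemma~\ref{height}, and their nontrivial elements fix only null sets. Choose relatively compact Borel fundamental domains $\Omega$ and $\Omega'$, up to null sets.

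For $t>0$, let $\delta_t:X\to X$ act by $[z,h]\mapsto[tz,h]$ at the archimedean places and trivially at the primes. This map is bilipschitz and multiplies $\mu$ by $t^{[K:\Q]}$. Choose $t$ with $\mu(\delta_t\Omega)=\mu(\Omega')$. Applying Lemma~\ref{hall} to the partitions $\{\delta_tg\Omega\}_{g\in G}$ and $\{g'\Omega'\}_{g'\in G'}$, we get a bijection $G\to G'$. Under the orbit maps it is close to $\delta_t$, so it is a coarse equivalence. The associated unitary $\ell^2(G)\to\ell^2(G')$ conjugates one uniform Roe algebra onto the other, which gives (2).
\end{proof}

There are nonisomorphic number fields with the same zeta function \cite{Per}. So the crossed products of Theorems~\ref{rigid} and~\ref{zetathm} carry different amounts of arithmetic, although they come from the same group.

\end{document}
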